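\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
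\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Global dynamics for the 3-$d$ singular cubic SNLW]
{Global well-posedness of the singular stochastic cubic wave equation on $\T^3$ and $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the renormalized defocusing cubic wave equation in three space dimensions, driven by the additive noise $\jb\nabla^{-\al}\xi$, is globally well-posed for every $\al>\frac14$, both on the torus and on the whole space. For $\al\le\frac12$ the solutions are distributions, and no invariant measure is available. The proof also covers Gaussian initial data. It makes the local solutions of Oh, Pocovnicu, and Tzvetkov global throughout their range, that is, at every regularity above $-\frac14$. The argument combines a covering estimate for nonlinear waves of bounded energy with Gaussian isoperimetry. This allows us to treat the noise as independent of the solution, at the price of a forcing term of small energy.
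\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Singular stochastic nonlinear wave equation}

We consider the defocusing cubic stochastic nonlinear wave equation (SNLW)
\begin{equation}\label{SNLW}
\dt^2u+(1-\Delta)u+u^3=\phi\xi ,\qquad t\ge0,\quad x\in\T^3\text{ or }\R^3,
\end{equation}
where $\xi$ is a space-time white noise. The model case is $\phi=\jb\nabla^{-\al}$. Our aim is to construct global-in-time solutions when the noise is so rough that they are not functions.

The linear solution has spatial regularity $\al-\frac12-\eps$. If $\al>\frac12$, it is bounded, and the energy method of Burq and Tzvetkov \cite{BT} gives global solutions on $\T^3$. If $\al\le\frac12$, it is a distribution, and the nonlinearity has to be renormalized. Oh, Wang, and Zine \cite{OWZ} proved local well-posedness of the renormalized equation on $\T^3$ for all $\al>0$. In \cite[Remark 1.6]{OWZ}, they raised the question of global well-posedness for $0<\al\le\frac12$. We answer it for $\frac14<\al\le\frac12$.

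We treat random forcing and random data together, starting with a torus $\T^3$ of arbitrary side length. Let $\phi,\phi_0,\phi_1$ be Fourier multipliers with real even symbols such that
\begin{equation}\label{symb}
|\phi(n)|+|\phi_0(n)|+|\phi_1(n)|\le C\jb n^{-\al}.
\end{equation}
Let $\zeta_0,\zeta_1$ be spatial white noises, independent of each other and of $\xi$. Set $\LL=\dt^2+1-\Delta$, and let $\I F$ denote the solution to $\LL y=F$ with zero initial data. Define $Z$ by
\[
\LL Z=\phi\xi,\qquad (Z,\dt Z)|_{t=0}=(\jb\nabla^{-1}\phi_0\zeta_0,\ \phi_1\zeta_1).
\]
Let $\pi_\Lambda$ be the projector onto $\{|n|\le\Lambda\}$, and let $\sigma_\Lambda(t)=\E[(\pi_\Lambda Z(t,x))^2]$. Given $(u_0,u_1)\in\HH^1$, where $\HH^s=H^s\times H^{s-1}$, the truncated problem
\begin{equation}\label{trunc}
\begin{cases}
\LL u_\Lambda+u_\Lambda^3-3\sigma_\Lambda u_\Lambda=\pi_\Lambda\phi\xi,\\
(u_\Lambda,\dt u_\Lambda)|_{t=0}=(u_0,u_1)+\pi_\Lambda(Z,\dt Z)|_{t=0}
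\end{cases}
\end{equation}
has a global solution, by the usual energy estimate. Formally, $v_\Lambda=u_\Lambda-\pi_\Lambda Z$ converges to a solution of
\begin{equation}\label{veq}
v=v_{\rm lin}-X-\I\big(v^3+3Zv^2+3\,\wick{Z^2}\,v\big),\qquad X=\I(\wick{Z^3}).
\end{equation}
Here $v_{\rm lin}$ is the linear solution with data $(u_0,u_1)$, and $\wick{Z^k}$ denotes a Wick power.

\begin{theorem}\label{THM1}
Let $\frac14<\al\le\frac12$ and $(u_0,u_1)\in\HH^1(\T^3)$. Almost surely, \eqref{veq} has a unique solution
\[
v\in C(\R_+;H^{\frac12}(\T^3))\cap L^4_{\rm loc}(\R_+\times\T^3),
\]
and $u_\Lambda$ converges to $u=Z+v$ in $C([0,T];H^{\al-\frac12-\eps}(\T^3))$ for all $T,\eps>0$. Moreover, there are a deterministic exponent $C$ and an almost surely finite $C_*$ such that
\[
\|v(t)\|_{H^{1/2}}\le C_*(1+t)^C\qquad\text{for all }t\ge0 .
\]
\end{theorem}

On $\R^3$, we take $\phi=\jb\nabla^{-\al}$ and $Z=\I(\phi\xi)$. Let $\varrho_\eps=\eps^{-3}\varrho(\cdot/\eps)$, where $\varrho$ is smooth, even, supported in the unit ball, and has integral one. Let $u_\eps$ solve
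\[
\LL u_\eps+u_\eps^3-3\,\E[(\varrho_\eps*Z)^2]\,u_\eps=\varrho_\eps*\phi\xi,\qquad (u_\eps,\dt u_\eps)|_{t=0}=(u_0,u_1).
\]

\begin{theorem}\label{THM2}
Let $\frac14<\al\le\frac12$ and $(u_0,u_1)\in\HH^1_{\rm loc}(\R^3)$. For every $T>0$ and every ball $B$, the function $u_\eps-\varrho_\eps*Z$ converges in probability in $C([0,T];H^{\frac12}(B))$ as $\eps\to0$. The limit does not depend on $\varrho$. It is the unique solution to \eqref{veq} in $C(\R_+;H^{\frac12}_{\rm loc}(\R^3))\cap L^4_{\rm loc}(\R_+\times\R^3)$.
\end{theorem}

The local theory of singular stochastic wave equations began with the work of Gubinelli, Koch, and Oh in two dimensions \cite{GKO} and in the three-dimensional quadratic case \cite{GKO2}. For the cubic equation on $\T^3$ with Gaussian data, Oh, Pocovnicu, and Tzvetkov \cite{OPT} constructed local solutions at regularities above $-\frac14$. The result of \cite{OWZ} goes down to $-\frac12$ by using multilinear estimates of Bringmann \cite{Bri2}.

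Two ways of extending such solutions globally appear in the literature. The first is Bourgain's invariant measure argument \cite{Bou}. In three dimensions, it was carried out for Hartree nonlinearities in \cite{OOT,Bri2}, and for the cubic equation with Gibbs data by Bringmann, Deng, Nahmod, and Yue \cite{BDNY}. It does not apply to \eqref{trunc}. The second is the $I$-method, used for the cubic SNLW with white noise on $\T^2$ by Gubinelli, Koch, Oh, and Tolomeo \cite{GKOT}, and on $\R^2$ by Tolomeo \cite{Tol}. There the linear solution misses being a function only logarithmically. In Theorems \ref{THM1} and \ref{THM2}, it misses by up to a quarter of a derivative.

\begin{remark}
For $\phi=\jb\nabla^{-\al}$ and $\phi_0=\phi_1=0$, the problem \eqref{trunc} is the one in \cite[Theorem 1.1]{OWZ}, so $u$ extends the solution found there. For $\phi=0$ and $\phi_0=\phi_1=\jb\nabla^{-\al}$, it is the problem of \cite{OPT}, and Theorem \ref{THM1} covers the full range of the local result in that paper.
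\end{remark}

\begin{remark}
On $\R^3$ the noise does not decay, so the local existence times in unit balls have no positive lower bound. Even existence for a short time in Theorem \ref{THM2} therefore requires a global argument.
\end{remark}

\begin{remark}
We do not settle the range $0<\al\le\frac14$ of the question in \cite{OWZ}. In that range, $\wick{Z^2}$ can no longer be multiplied by a general function in $H^{\frac12}$. Several estimates below, notably \eqref{cost}, also fail there.
\end{remark}

\subsection{Outline of the proof}

The task is to bound $v_\Lambda$ uniformly in $\Lambda$. Let
\[
\EE(w)=\int_{\T^3}\tfrac12(\dt w)^2+\tfrac12|\nabla w|^2+\tfrac12w^2+\tfrac14w^4\,dx ,
\]
and let $Z_N$ be the part of $Z$ at frequency $N$. The time derivative of $\EE(v)$ contains $\int \dt v\,v^2Z_N$. The direct bound for this term is $N^{\frac12-\al}\EE(v)$, which is not summable in $N$. There are two reasons. The potential $3v^2$ changes the phase of $Z_N$, which gives $v$ infinite energy. Also, $v$ depends on $Z_N$ in a way that we cannot control when $v$ is large.

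We write $v=w+\sum_N(Y_N+y_N)$ and show by a bootstrap argument that $\EE(w)\le E$, where $E$ is a large parameter. The correctors $Y_N$ and $y_N$ are constructed in three steps.

\smallskip
\noindent$\bullet$ \emph{Covering.} The possible trajectories $w$ can be divided into about $\exp(EN^{\frac12})$ classes. Within a class, two trajectories differ by a bounded function plus a function of size $E^{\frac14}N^{-\frac14}$ in $L^4$. The proof uses the wave equation for $w$ and the counting argument from the perceptron convergence theorem \cite{Nov}.

\smallskip
\noindent$\bullet$ \emph{Shifting the noise.} Fix a representative $\wt w$ of a class. It is deterministic, so $Z_N$ has all its typical properties relative to $\wt w$ with probability at least $\frac12$. By Gaussian isoperimetry \cite{Bor}, these properties can be arranged for \emph{every} class by shifting the noise in the Cameron--Martin space. The shift depends on the class, and its squared norm is about $EN^{\frac12}$. It enters the equation for $w$ as a forcing term with energy
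\begin{equation}\label{cost}
N^{-2\al}\cdot EN^{\frac12},
\end{equation}
which is summable and small when $\al>\frac14$. The shift is not adapted, but the energy estimate is pathwise.

\smallskip
\noindent$\bullet$ \emph{Solving with a fixed potential.} We propagate the shifted noise by a unitary approximation of the wave flow with the fixed potential. This gives $Y_N$. The error of the approximation is too large in $L^2$, but we can make it orthogonal to $\dt\wt w$ by a further shift. The remaining terms, including $\wick{Z^2}\,v$, depend only weakly on the solution. For them we can afford a finer covering, and they give the bounded correctors $y_N$.

\smallskip
Conditioning on lower frequencies while treating frequency $N$ goes back to Bringmann \cite{Bri1}. The corrector $Y_N$ is related to the random averaging operators of Deng, Nahmod, and Yue \cite{DNY1}, whose unitarity was exploited in \cite{DNY2}. In those works, independence comes from comparing truncated solutions on short time intervals. Here it comes from the covering and the shift, and no such comparison is needed.

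\medskip
\noindent$\bullet$ \textbf{Organization of the paper.}
Section \ref{SEC2} collects notation and basic tools. In Section \ref{SEC3}, we state the properties of the stochastic terms and deduce the two theorems. These properties are proved in Section \ref{SEC4}. Appendix \ref{SECA} contains a lattice point estimate and the covering lemma.

\section{Notations and basic lemmas}\label{SEC2}

We write the proofs for $\T^3=(\R/2\pi\Z)^3$ with normalized measure. Another side length only changes the constants. The hypothesis \eqref{symb} becomes weaker as $\al$ decreases, so in all estimates we may assume
\[
\al=\tfrac14+20\dl,\qquad 0<\dl\le10^{-3}.
\]

Fix an integer $T\ge1$. The notation $A\les B$ means $A\le CT^CB$, with $C$ independent of $T$ and of the parameters $K,E,L,N,\Lambda$. We write $\|\cdot\|_p$ for the norm of $L^p([0,T]\times\T^3)$ and $\|\cdot\|_{\infty,p}$ for that of $L^\infty([0,T];L^p(\T^3))$. We also set
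\[
\om=\jb\nabla,\qquad J_N=(N^2+\om^2)^{\frac12},\qquad \partial=(\dt,\nabla),\qquad \vec y=(y,\om^{-1}\dt y).
\]
The letters $K,L,N$ denote dyadic numbers. The $P_L$ are smooth Littlewood--Paley projectors in $x$, and $P_{\le M}=\sum_{L\le M}P_L$ has symbol supported in $\{|n|\le2M\}$. The \emph{spectrum} of a function is the support of its spatial Fourier transform. We often use the energy inequality
\begin{equation}\label{lin}
\|\om^s\vec y\|_{\infty,2}\les\|\om^s\vec y(0)\|_{L^2}+\|\om^{s-1}\LL y\|_2 .
\end{equation}

\subsection{Strichartz estimates and stability}

For an interval $I$, let
\[
S(I)=L^\infty_IH^{\frac12}\cap L^4(I\times\T^3),\qquad S'(I)=L^1_IH^{-\frac12}+L^{\frac43}(I\times\T^3).
\]
If $I=[t_0,t_1]$ has length at most one, the Strichartz estimates (see \cite{LS,OPT}) give
\begin{equation}\label{Str}
\|(y,\dt y)\|_{C_I\HH^{1/2}}+\|y\|_{S(I)}\le C\|(y,\dt y)(t_0)\|_{\HH^{1/2}}+C\|\LL y\|_{S'(I)}.
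\end{equation}
We measure an enhanced data set $\Xi=(Z,\wick{Z^2},X)$, continuous in time, by
\begin{equation}\label{Xi}
\|\Xi\|=\|Z\|_{L^\infty_TW^{-\frac14,\infty}}+\|\wick{Z^2}\|_{L^\infty_TW^{-\frac12+\dl,\infty}}+\|X\|_{S([0,T])}.
\end{equation}
We then have
\begin{equation}\label{multi}
\begin{split}
\|v_1v_2v_3\|_{S'(I)}&\le\textstyle\prod_{j=1}^3\|v_j\|_{L^4(I\times\T^3)},\\
\|Zv_1v_2\|_{S'(I)}&\le C|I|^{\frac12}\|\Xi\|\|v_1\|_{S(I)}\|v_2\|_{S(I)},\\
\|\wick{Z^2}\,v_1\|_{S'(I)}&\le C|I|\|\Xi\|\|v_1\|_{S(I)}.
\end{split}
\end{equation}
The first bound is H\"older's inequality, and the third follows from the paraproduct estimates \cite[Lemma 2.1]{OWZ}. For the second, test against $v_3\in S(I)$. Taking first differences shows that $\|P_L(v_1v_2v_3)\|_{L^1_x}$ is bounded by $CL^{-\frac12}$ times a sum of products of one $H^{\frac12}$ norm and two $L^4_x$ norms. This decay outweighs the growth $L^{\frac14}$ of $\|P_LZ\|_{L^\infty_x}$.

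\begin{lemma}\label{LEM:stab}
Given $M$ and $T$, there are $\eps_0,C_1>0$ with the following property. Let $v,v'\in C_TH^{\frac12}\cap L^4$ solve \eqref{veq} for $\Xi,\Xi'$ and the same $(u_0,u_1)$. If $\|v\|_{S([0,T])}+\|\Xi\|\le M$ and $\|\Xi-\Xi'\|\le\eps_0$, then $\|v-v'\|_{S([0,T])}\le C_1\|\Xi-\Xi'\|$.
\end{lemma}

\begin{proof}
Split $[0,T]$ into $C(M,T)$ intervals $I$ on which $|I|$ and $\|v\|_{L^4(I\times\T^3)}$ are small in terms of $M$. Let $d=(v+X)-(v'+X')$, and let $D$ be the left-hand side of \eqref{Str} for $d$. By \eqref{Str} and \eqref{multi},
\[
D\le C\|(d,\dt d)(t_0)\|_{\HH^{1/2}}+C(M)\|\Xi-\Xi'\|+\tfrac12D+C(M)(D^2+D^3).
\]
The claim follows from a continuity argument on each interval in turn.
\end{proof}

\subsection{Tools from stochastic analysis}

\begin{lemma}\label{LEM:sup}
Let $F$ be a continuous random field on $[0,T]\times\T^3$ with values in the Wiener chaoses of order at most three. Suppose that, for all $z,z'$,
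\[
\|F(z)\|_{L^2(\Omega)}\le a,\qquad\|F(z)-F(z')\|_{L^2(\Omega)}\le a(NT)^B|z-z'|^{\frac12}.
\]
Then $\big\|\|F\|_\infty\big\|_{L^p(\Omega)}\le C_{B,p,\eps}\,a(NT)^\eps$ for all $p<\infty$ and $\eps>0$.
\end{lemma}

\begin{proof}
By the Wiener chaos estimate \cite[Lemma 2.9]{OWZ}, the hypotheses hold in every $L^q(\Omega)$, up to constants. Kolmogorov's criterion bounds the $C^{\frac14}$ norm of $F$ in $L^p(\Omega)$ by $Ca(NT)^{B+1}$. It therefore suffices to bound the maximum of $|F|$ over a grid with $(NT)^{C(B)}$ points. This maximum has $L^q(\Omega)$ norm at most $C_qa(NT)^{C(B)/q}$, and we take $q$ large.
\end{proof}

In our applications, $F$ is a polynomial in fields of frequency $O(N)$. The bound on increments is then immediate, and we mention it only once.

\begin{lemma}\label{LEM:shift}
Let $g$ be a standard Gaussian vector in $\R^d$, and let $\mathcal V$ be a subspace. Let $\mathcal A\subset\mathcal V^\perp$ be closed, with measure at least $\frac12$ for the standard Gaussian measure on $\mathcal V^\perp$. If $m\ge1+\dim\mathcal V$, then
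\[
\PP\big(\operatorname{dist}(g,\mathcal A)>5\sqrt m\big)\le e^{-m}.
\]
\end{lemma}

\begin{proof}
The Gaussian isoperimetric inequality \cite{Bor} states that the $r$-neighborhood of a set of measure at least $\frac12$ has a complement of measure at most $\frac12e^{-r^2/2}$. Apply it with $r=\sqrt{2m}$ to $\mathcal A$ in $\mathcal V^\perp$, and to the ball of radius $\sqrt{2m}$ in $\mathcal V$.
\end{proof}

We denote by $g^*$ a point of $\mathcal A$ nearest to $g$. When $\mathcal A$ depends measurably on other variables, we choose $g^*$ jointly measurable, by the measurable selection theorem.

\section{Global well-posedness of SNLW, $\al>\frac14$}\label{SEC3}

Let $C_0$ be a large constant, depending on $\dl$, the torus, the constant in \eqref{symb}, and $(u_0,u_1)$. We fix a dyadic $K$ and set
\[
K\ge(C_0T)^{C_0},\qquad E=K^{100}.
\]
For $N\ge K$, implicit constants and powers of $\log N$ can then be absorbed into $N^{\dl/10}$. The core of the paper is the following bound.

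\begin{proposition}\label{PROP:apriori}
For every dyadic $\Lambda>K$, we have $\PP\big(\|v_\Lambda\|_{S([0,T])}\le K^{51}\big)\ge1-K^{-1}$.
\end{proposition}

\subsection{On the stochastic terms}\label{SUB:sto}

We first reduce to finitely many Gaussian variables. Replace $\xi$ by its averages over the intervals of a partition of $[0,T]$, and adjust $\sigma_\Lambda$ accordingly. For fixed $\Lambda$, the enhanced data converge in probability as the mesh tends to zero. By Lemma \ref{LEM:stab}, so do the solutions. It thus suffices to prove Proposition \ref{PROP:apriori} for the averaged noise, with constants independent of the mesh.

Until the end of Subsection \ref{SUB:apriori}, $Z$ denotes the truncated linear solution with averaged noise. We decompose it into \emph{levels} $K\le N\le\Lambda$:
\[
Z_K=\pi_KZ,\qquad Z_N=(\pi_N-\pi_{N/2})Z\ \ (N>K),\qquad Z_{<N}=\sum_{K\le L<N}Z_L .
\]
Each $Z_N=Z_N(g_N)$ is a linear function of a finite-dimensional standard Gaussian vector $g_N$, and the $g_N$ are independent. For $N>K$ and every vector $h$, \eqref{symb} and \eqref{lin} give
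\begin{equation}\label{CM}
\|\om\vec Z_N(h)\|_{\infty,2}+\|\LL Z_N(h)\|_2\les N^{-\al}|h| .
\end{equation}
With $Z_{\le N}=Z_{<N}+Z_N$, we set
\[
\Gamma_N=\wick{Z_{\le N}^2}-\wick{Z_{<N}^2}=2Z_{<N}Z_N+\wick{Z_N^2},\qquad
\Theta_N=\wick{Z_{\le N}^3}-\wick{Z_{<N}^3},\qquad X_N=\I\Theta_N .
\]

\begin{lemma}\label{LEM:basic}
\textup{(i)} For the original noise, the enhanced data of $\pi_\Lambda Z$ converge almost surely in the norm \eqref{Xi}. The enhanced data of $\varrho_\eps*Z$ converge in probability to the same limit.

\textup{(ii)} With probability at least $1-K^{-2}$,
\begin{equation}\label{good}
\|\vec Z_N\|_\infty\le N^{\frac14-19\dl}\quad(K\le N\le\Lambda),\qquad
\|\vec X_N\|_\infty\le N^{-\frac34}\quad(K<N\le\Lambda).
\end{equation}
\end{lemma}

Since $\E Z_N^2\les N^{\frac12-40\dl}$, the bounds \eqref{good} imply
\begin{equation}\label{good2}
\|Z_{<N}\|_\infty\les N^{\frac14-19\dl},\qquad\|\Gamma_N\|_\infty\les N^{\frac12-38\dl},\qquad\|\Theta_K\|_\infty\le K .
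\end{equation}

Next, we describe the correctors and the remainder.

\begin{definition}
Let $y$ be a real $C^1$ function with spectrum in $\{|n|\le8N\}$ and with $\LL y\in L^2$. We call $y$ a \emph{strong term} at level $N$ if
\[
\|\vec y\|_\infty\le N^{\frac14-10\dl},\qquad\|\vec y\|_{\infty,2}\le E^{\frac12}N^{-\frac34-10\dl},\qquad\|\om\vec y(0)\|_{L^2}\le E^{\frac12}N^{-10\dl}.
\]
We call it a \emph{weak term} at level $N$ if
\[
\|\vec y\|_\infty\le N^{-10\dl},\qquad\|\vec y\|_{\infty,2}\le E^{\frac12}N^{-\frac12-10\dl},\qquad\vec y(0)=0 .
\]
\end{definition}

By interpolation, terms of either kind satisfy
\begin{equation}\label{interp}
\|\vec y\|_{\infty,2}\le E^{\frac12}N^{-\frac12-10\dl},\qquad
\|\vec y\|_{\infty,4}\le E^{\frac14}N^{-\frac14-10\dl},\qquad
\|\vec y\|_{\infty,8}\le E^{\frac18}N^{-10\dl}.
\end{equation}

\begin{definition}
Let $0<\theta\le1$. A real function $w$ with $(w,\dt w)\in C([0,T'];\HH^1)$ is \emph{$\theta$-controlled} on $[0,T']$ if $\EE(w)\le\theta E$ there and $\LL w+w^3=f_1+f_2$, where
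\[
\sup_LL^{\frac12}\|P_Lf_1\|_{L^{4/3}([0,T']\times\T^3)}\le E^{\frac34},\qquad\|f_2\|_{L^2([0,T']\times\T^3)}\le\theta E^{\frac12}.
\]
We write $\W$ for the set of functions that are $1$-controlled on $[0,T]$.
\end{definition}

The set $\W$ is deterministic. The following covering lemma is proved in Appendix \ref{SECA}.

\begin{lemma}\label{LEM:cover}
Let $N\ge K$ and $\eps\in\{N^{-\frac12},N^{-\frac32}\}$. There is a set $\D\subset\W$ with $\log|\D|\le E\eps^{-1}N^{\dl/2}$ such that every $w\in\W$ can be written as $w=\wt w+e$, with $\wt w\in\D$ and
\[
\|P_L\vec e\,\|_\infty\les L\eps+(L\eps)^{\frac12}\qquad\text{for all }L\le N^{101}.
\]
\end{lemma}

The next two lemmas produce the correctors. In both, $K<N\le\Lambda$, the coefficients are deterministic, and probabilities refer to $g_N$.

\begin{lemma}\label{LEM:strong}
Let $\wt v=\wt w+\wt Y$, where $\wt w\in\W$ and $\wt Y$ is a sum of strong terms, at most one at each level $K\le L<N$. Outside an event of probability $\exp(-EN^{\frac12+2\dl})$, the following holds whenever $\|\vec Z_N\|_\infty\le N^{\frac14-19\dl}$. There is a strong term $Y$ at level $N$ with $\|Z_N+Y\|_\infty\le N^{\frac14-18\dl}$ and
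\[
\LL Y+3\wt v^{\,2}(Z_N+Y)=R^{(1)}+R^{(2)},
\]
where
\begin{equation}\label{Rbd}
\begin{gathered}
\|J_NR^{(1)}\|_{\frac43}\le E^{\frac34}N^{\frac14-17\dl},\qquad\|R^{(2)}\|_2\le E^{\frac12}N^{-17\dl},\\
\sup_{t\le T}\Big|\int_0^t\!\!\int_{\T^3}\dt\wt w\,R^{(1)}\Big|\le EN^{-17\dl}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{lemma}\label{LEM:weak}
Let $1\le a\le N^{\frac34+\dl}$. Let $c_1,c_2$ be real continuous functions with spectrum in $\{|n|\le4N\}$ such that
\begin{equation}\label{chyp}
\|c_1\|_\infty+N^{\frac14}\|c_2\|_\infty\le a,\qquad\|c_1\|_2+N^{\frac14}\|c_2\|_2\le E^{\frac12}N^{\frac14}.
\end{equation}
Outside an event of probability $\exp(-EN^{\frac52+3\dl}a^{-2})$, the following holds whenever $\|Z_N\|_\infty\le N^{\frac14}$. There is a function $y$ such that $N^\dl y$ is a weak term at level $N$ and
\[
\|\LL y+c_1Z_N+c_2\,\wick{Z_N^2}\|_2\le E^{\frac12}N^{-17\dl}.
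\]
\end{lemma}

\subsection{Proof of the a priori bound}\label{SUB:apriori}

We first construct finite families of correctors. We then show that every decomposition of $v_\Lambda$ built from these families can be improved.

\medskip
\noindent$\bullet$ \textbf{Labels.}
Let $\D_N$ and $\D_N'$ be the sets in Lemma \ref{LEM:cover} for $\eps=N^{-\frac12}$ and $\eps=N^{-\frac32}$, respectively. Let $\J_K$ and $\J'_K$ be singletons. For $N>K$, define the sets of coarse and fine labels by
\[
\J_N=\D_N\times\prod_{K\le L\le N^{1-\dl}}\J_L,\qquad
\J'_N=\J_N\times\D_N'\times\prod_{K\le L\le N^{1-\dl}}\J'_L .
\]
Since the products stop at $N^{1-\dl}$, induction on $N$ gives
\begin{equation}\label{card}
\log|\J_N|\le EN^{\frac12+\dl},\qquad\log|\J_N'|\le EN^{\frac32+\dl}.
\end{equation}

To each $j\in\J_N$ we attach a strong term $Y_N^j$, and to each $j'\in\J_N'$ a weak term $y_N^{j'}$. Both are measurable functions of $(g_L)_{L\le N}$. If the recipe below does not produce a term of the required kind, we define that term to be zero.

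At level $K$, we take $y_K=0$ and $Y_K=-z_K$. Here $z_K$ is the mollification of $Z_K$ in time at scale $K^{-3}$, after extending $Z_K$ to be constant in time outside $[0,T]$. Under \eqref{good}, this is a strong term, and
\begin{equation}\label{zK}
\|Z_K-z_K\|_\infty\le K^{-1},\qquad\|\LL z_K\|_\infty\le K^5 .
\end{equation}

Now let $N>K$, $j=(\wt w,(j_L))$, and $j'=(j,w^\circ,(j'_L))$. Write $[x]_\lambda=\max(-\lambda,\min(x,\lambda))$, and set
\begin{align*}
\wt v&=\wt w+\sum_{K\le L\le N^{1-\dl}}Y_L^{j_L},&
p&=P_{\le N}[\wt v\,]_{N^{1/2}},\\
q&=P_{\le N^{1/2}}(w^\circ-\wt w)+\sum_{K\le L\le N^{1-\dl}}y_L^{j'_L},&
c&=P_{\le N}\big([2\wt v+q]_{N^{1/4}}\,q\big).
\end{align*}
These functions and $Z_{<N}$ are independent of $g_N$, so we may apply the lemmas conditionally on the lower levels. Let $Y_N^j$ be given by Lemma \ref{LEM:strong} for $\wt v$. Let $y_N^{j'}=y^{(1)}+y^{(2)}-X_N$, where $y^{(1)}$ and $y^{(2)}$ are given by Lemma \ref{LEM:weak} with
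\begin{equation}\label{choices}
\begin{aligned}
y^{(1)}&:\quad c_1=6pZ_{<N},&\quad c_2&=3p,&\quad a&=N^{\frac34+\dl},\\
y^{(2)}&:\quad c_1=3c+6qZ_{<N},&\quad c_2&=3q,&\quad a&=N^{\frac14+\dl}.
\end{aligned}
\end{equation}
Note that $y^{(1)}$ depends only on the coarse label $j$.

Let $\Omega_*$ be the event that \eqref{good} holds and that no exceptional event occurs in any application of the two lemmas whose hypotheses are met. By \eqref{card},
\[
\PP(\Omega_*^c)\le K^{-2}+\sum_{N>K}\Big(|\J_N|\big(e^{-EN^{\frac12+2\dl}}+e^{-EN^{1+\dl}}\big)+|\J_N'|e^{-EN^{2+\dl}}\Big)\le K^{-1}.
\]
From now on, we fix a sample in $\Omega_*$. A \emph{corrector} is any sum
\[
\Upsilon=\sum_{K\le N\le\Lambda}\big(Y_N^{j_N}+y_N^{j'_N}\big),\qquad j_N\in\J_N,\quad j_N'\in\J_N'.
\]
There are finitely many correctors. By \eqref{interp}, each satisfies
\begin{equation}\label{Ups}
\|\om^{\frac12}\Upsilon\|_{\infty,2}\les E^{\frac12},\qquad\|\Upsilon\|_{\infty,4}\les E^{\frac14}K^{-\frac14},\qquad\|\Upsilon\|_{\infty,8}\les E^{\frac18}K^{-10\dl}.
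\end{equation}

\medskip
\noindent$\bullet$ \textbf{Improving a decomposition.}
Set $\mathcal N(v)=v^3+3Zv^2+3\,\wick{Z^2}\,v+\wick{Z^3}$.

\begin{proposition}\label{PROP:key}
Let $v=w+\Upsilon$, where $w\in\W$ and $\Upsilon$ is a corrector. Then there is a corrector $\Upsilon'$ such that $w'=v-\Upsilon'$ satisfies
\[
(w')^3-\LL\Upsilon'-\mathcal N(v)=f_1+f_2,
\]
where
\[
\sup_LL^{\frac12}\|P_Lf_1\|_{\frac43}\le E^{\frac34},\qquad\|f_2\|_2\le E^{\frac12}K^{-9\dl},\qquad
\sup_{t\le T}\Big|\int_0^t\!\!\int_{\T^3}\dt w'\,f_1\Big|\le EK^{-9\dl}.
\]
\end{proposition}

\begin{proof}
Let $(j_L,j_L')$ be the labels of $\Upsilon$. Note that $\|v\|_4\les E^{\frac14}$.

\smallskip
\emph{Step 1: the new labels.} Fix $N>K$. Let $\wt w\in\D_N$ and $w^\circ\in\D'_N$ be the approximations of $w$ given by Lemma \ref{LEM:cover}. The new labels at level $N$ are
\[
j=\big(\wt w,(j_L)_{L\le N^{1-\dl}}\big),\qquad j'=\big(j,w^\circ,(j'_L)_{L\le N^{1-\dl}}\big).
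\]
They define $\wt v,p,q,c$ as above. We denote the new terms by $Y_N'$ and $y'_N$.

Let $e=w-\wt w$. The energy bound gives $\|P_L\vec e\,\|_{\infty,2}\les E^{\frac12}L^{-1}$. We interpolate this with Lemma \ref{LEM:cover} when $N^{\frac12}<L\le N^{101}$. For larger $L$, we use Bernstein's inequality and $E\le N^{100}$. We obtain
\begin{equation}\label{ebd}
\sum_{L\le N^{1/2}}\|P_L\vec e\,\|_\infty\les1,\qquad\sum_{L>N^{1/2}}\|P_L\vec e\,\|_4\les E^{\frac14}N^{-\frac14}\log N .
\end{equation}
Lemma \ref{LEM:cover} also gives $\|P_{\le N^{1/2}}(w-w^\circ)\|_\infty\les N^{-\frac12}$. Hence $\|q\|_\infty\les1$. The error
\[
r=v-\wt v-q=(1-P_{\le N^{1/2}})e+P_{\le N^{1/2}}(w-w^\circ)+\sum_{L>N^{1-\dl}}\big(Y_L^{j_L}+y_L^{j'_L}\big)
\]
satisfies, by \eqref{ebd} and \eqref{interp},
\begin{equation}\label{rbd}
\|r\|_4\les E^{\frac14}N^{-\frac14}\log N,\qquad\|r\|_2\les E^{\frac12}N^{-\frac12}.
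\end{equation}

We have $\|\wt v\|_4\les E^{\frac14}$ and $\|\nabla\wt v\|_2+\|\nabla q\|_2\les E^{\frac12}N^{\frac12}$. Using the inequalities
\[
\|x-[x]_\lambda\|_2\le\lambda^{-1}\|x\|_4^2,\qquad\|x-P_{\le N}x\|_2\les N^{-1}\|\nabla x\|_2,
\]
we find that
\[
\|\wt v-p\|_2\les E^{\frac12}N^{-\frac12},\qquad\|(2\wt v+q)q-c\|_2\les E^{\frac12}N^{-\frac14}.
\]
Since $v^2-\wt v^{\,2}=(2\wt v+q)q+r(v+\wt v+q)$, it follows from \eqref{rbd} that
\begin{equation}\label{approx}
\|v^2-\wt v^{\,2}-c\|_2\les E^{\frac12}N^{-\frac14}\log N,\qquad\|v-p-q\|_2\les E^{\frac12}N^{-\frac12}.
\end{equation}

Finally, $\|p\|_\infty\les N^{\frac12}$, $\|c\|_\infty\les N^{\frac14}$, and $\|p\|_2+\|c\|_2\les E^{\frac14}$. By \eqref{good2}, both choices in \eqref{choices} satisfy \eqref{chyp}. Thus $Y_N'$ and $y_N'$ are the terms produced by the lemmas, and neither has been replaced by zero.

\smallskip
\emph{Step 2: the equation.} Expanding $(w')^3=(v-\Upsilon')^3$, we get
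\[
(w')^3-\LL\Upsilon'-\mathcal N(v)=3v(\Upsilon')^2-(\Upsilon')^3-\sum_{K\le N\le\Lambda}Q_N,
\]
where
\[
Q_N=\LL(Y_N'+y_N')+3v^2(Z_N+Y_N'+y_N')+3v\Gamma_N+\Theta_N .
\]
By \eqref{Ups}, the first two terms have $L^2$ norm $\les E^{\frac12}K^{-20\dl}$. By \eqref{good2} and \eqref{zK}, we have $\|Q_K\|_2\les E^{\frac12}K^{-1}$. For $N>K$, the identity $\LL X_N=\Theta_N$ gives
\begin{align*}
Q_N={}&\big[\LL Y_N'+3\wt v^{\,2}(Z_N+Y_N')\big]+\big[\LL y^{(1)}+3p\Gamma_N\big]+\big[\LL y^{(2)}+3cZ_N+3q\Gamma_N\big]\\
&+3(v^2-\wt v^{\,2}-c)(Z_N+Y_N')+3cY_N'+3(v-p-q)\Gamma_N+3v^2y_N'.
\end{align*}
The first bracket equals $R_N^{(1)}+R_N^{(2)}$, as in Lemma \ref{LEM:strong}. The other two brackets are bounded by Lemma \ref{LEM:weak}. For the second line, we use \eqref{approx}, \eqref{good2}, and the bounds on $Y_N'$ and $y_N'$. Altogether,
\[
\|Q_N-R_N^{(1)}\|_2\les E^{\frac12}N^{-10\dl}.
\]
Set $f_1=-\sum_{N>K}R_N^{(1)}$, and let $f_2$ collect the rest. The bound on $f_2$ follows. The first bound on $f_1$ follows from \eqref{Rbd}, since
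\[
\|P_LR_N^{(1)}\|_{\frac43}\les\frac{E^{\frac34}N^{\frac14-17\dl}}{\max(L,N)}\le E^{\frac34}N^{-17\dl}L^{-\frac12}.
\]

\smallskip
\emph{Step 3: the work done by $f_1$.} Fix $N>K$, and let $\wt w$ and $e$ be as in Step 1. Then $w'-\wt w=e+\Upsilon-\Upsilon'$. If $y$ has spectrum in $\{|n|\le8L\}$, then $\|J_N^{-1}\dt y\|_4\les\min(1,L/N)\|\vec y\|_4$. Thus \eqref{ebd} and \eqref{interp} give
\[
\|J_N^{-1}\dt(w'-\wt w)\|_4\les E^{\frac14}N^{-\frac14}\log N .
\]
By \eqref{Rbd},
\[
\Big|\int_0^t\!\!\int_{\T^3}\dt w'\,R_N^{(1)}\Big|\le\|J_N^{-1}\dt(w'-\wt w)\|_4\|J_NR_N^{(1)}\|_{\frac43}+EN^{-17\dl}\le EN^{-16\dl}.
\]
Summing over $N$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:apriori}]
Let $v=v_\Lambda$, so that $\LL v+\mathcal N(v)=0$. Call $T'\in[0,T]$ \emph{good} if $v-\Upsilon$ is $\frac12$-controlled on $[0,T']$ for some corrector $\Upsilon$. By \eqref{Ups} and the bounds on the initial values of the strong terms, every corrector satisfies
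\begin{equation}\label{init}
\EE\big((v-\Upsilon)(0)\big)\le EK^{-9\dl}.
\end{equation}
In particular, $T'=0$ is good.

For each of the finitely many correctors, $w=v-\Upsilon$ has continuous energy, and $\LL w+w^3$ belongs to $L^2([0,T]\times\T^3)$. Hence there is $\tau>0$, independent of $T'$, with the following property. If $w$ is $\frac12$-controlled on $[0,T']$, then it is $1$-controlled on $[0,T'']$, where $T''=\min(T'+\tau,T)$.

Suppose that $T'$ is good, with corrector $\Upsilon$. Continue $w$ from $T''$ to $T$ as the finite energy solution of $\LL w+w^3=0$. By conservation of energy, the resulting function $\widehat w$ belongs to $\W$. Apply Proposition \ref{PROP:key} to $\widehat w+\Upsilon$, which equals $v$ on $[0,T'']$. On that interval, $w'=v-\Upsilon'$ solves $\LL w'+(w')^3=f_1+f_2$. Let $M=\sup_{[0,T'']}\EE(w')$. The energy identity and \eqref{init} give
\[
M\les EK^{-9\dl}+M^{\frac12}E^{\frac12}K^{-9\dl},
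\]
and so $M\le\frac12E$. Therefore $T''$ is good.

After finitely many steps, $T$ is good. By \eqref{Ups}, we then have $\|v\|_{S([0,T])}\les E^{\frac12}=K^{50}$ on $\Omega_*$.
\end{proof}

\subsection{Proof of the main theorems}

We now return to the original noise.

\begin{proof}[Proof of Theorem \ref{THM1}]
Fix $T$ and $K$. By Proposition \ref{PROP:apriori} and Fatou's lemma, with probability at least $1-K^{-1}$ we have $\|v_\Lambda\|_{S([0,T])}\le K^{51}$ for infinitely many dyadic $\Lambda$. By Lemmas \ref{LEM:basic}(i) and \ref{LEM:stab}, this subsequence is Cauchy in $S([0,T])$. By \eqref{multi}, its limit $v$ solves \eqref{veq}.Applied to $v$, Lemma \ref{LEM:stab} gives uniqueness and the convergence of the whole sequence $v_\Lambda$. The convergence of $\pi_\Lambda Z$ in $C_TH^{\al-\frac12-\eps}$ is standard. Letting $K\to\infty$ and then $T\to\infty$, we obtain the first assertion almost surely.

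We have also shown that $\PP(\|v\|_{S([0,T])}>K^{51})\le K^{-1}$. Take $T=2^k$ and the smallest admissible $K$. The Borel--Cantelli lemma gives the polynomial bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
We realize the noise on a large ball exactly as a periodic noise, as in the circulant embedding method \cite{WC}. The spatial covariance of $\phi\xi$ is the kernel $G$ of $\jb\nabla^{-2\al}$. Away from the origin, $G$ is smooth and decays exponentially together with all its derivatives.

Let $\psi_\rho=\psi(\cdot/\rho)$, where $\psi$ is smooth and radial, equal to one on $\{|x|\le1\}$, and zero on $\{|x|\ge2\}$. Then $(1-\psi_\rho)G\to0$ in the Schwartz space as $\rho\to\infty$. For large $\rho$, the Fourier transform of $\psi_\rho G$ is therefore positive and comparable to $\jb k^{-2\al}$. It follows that the $4\rho$-periodization of $\psi_\rho G$ is the covariance of a noise on the torus of side $4\rho$, with a multiplier satisfying \eqref{symb}. This covariance equals $G$ on $\{|x|\le\rho\}$. Hence the two noises have the same law on $\{|x|\le\rho/2\}$.

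Given $R$ and $T$, take $\rho>2(R+T+2)$, and cut off $(u_0,u_1)$ outside $\{|x|\le R+T+1\}$. Consider the family of mollified enhanced data and solutions, indexed by $\eps$ and $\varrho$. By finite speed of propagation, its restriction to $[0,T]\times\{|x|\le R\}$ has the same law on $\R^3$ as on the torus. On the torus, it converges in probability to a limit independent of $\varrho$, by Theorem \ref{THM1} and Lemmas \ref{LEM:basic}(i) and \ref{LEM:stab}. The same thus holds on $\R^3$. By \eqref{multi}, the limit solves \eqref{veq}.

For uniqueness, let $d$ be the difference of two solutions $v,v'$. It has zero data and solves
\[
\LL d+\big(v^2+vv'+(v')^2+3Z(v+v')+3\,\wick{Z^2}\big)d=0 .
\]
After we cut off the coefficients, $\psi_Rd$ solves the same equation on a large torus, with the source $[\LL,\psi_R]d\in L^\infty_TH^{-\frac12}$. This source vanishes for $|x|<R$. By \eqref{Str} and \eqref{multi}, $\psi_Rd$ is given on successive short time intervals by convergent Neumann series. Each term of these series vanishes for $|x|<R-t$. Since $R$ is arbitrary, $d=0$.
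\end{proof}

\section{Regularities of the stochastic terms}\label{SEC4}

\subsection{Basic stochastic terms}

\begin{proof}[Proof of Lemma \ref{LEM:basic}]
Averaging the noise replaces each Wick polynomial by its conditional expectation, so it does not increase variances. Multiplying the symbols in \eqref{symb} by a bounded function only changes constants. It is thus enough to estimate variances for the original noise.

Consider a dyadic block $|n|\sim N$, for any $N\ge1$. The fields are stationary in $x$, and
\begin{equation}\label{var}
\E|\widehat{\vec Z}(n,t)|^2\les\jb n^{-2-2\al},\qquad
\E|\widehat{\Gamma_N}(n,t)|^2+\E|\widehat{\wick{Z_N^2}}(n,t)|^2\les N^{-1-4\al}.
\end{equation}

For $X_N$, we argue as in \cite[Section 4]{Bri2} and \cite[Subsection 4.1]{OWZ}. Write $\vec X_N$ as a triple Wiener integral and expand the propagators into exponentials. The Duhamel integral then produces a factor $\int_s^te^{it'\Phi}dt'=O(T\jb\Phi^{-1})$, where
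\[
\Phi=\jb{n_1+n_2+n_3}\pm\jb{n_1}\pm\jb{n_2}\pm\jb{n_3}.
\]
By symmetry, we may assume $|n_1|\ge|n_2|\ge|n_3|$, with $\jb{n_1}\sim N$. Hence
\[
\E|\vec X_N(t,x)|^2\les\sum_\pm\sum_{n_1,n_2,n_3}\jb{n_1+n_2+n_3}^{-2}\jb\Phi^{-2}\prod_{j=1}^3\jb{n_j}^{-2-2\al}.
\]
Restrict to $\jb{n_2}\sim L$. Fix $n_3$ and $\ell=n_1+n_2$, and sum over $n_2$ by Lemma \ref{LEM:count}. The resulting contribution is bounded by
\[
(NL)^{-2-2\al}\sum_{|n_3|\les L}\jb{n_3}^{-2-2\al}\sum_{|\ell|\les N}\frac{L^2+L^3\jb\ell^{-1}}{\jb{\ell+n_3}^2}
\les N^{-1-2\al}L^{1-4\al}\log(2N).
\]
Since $\al>\frac14$, we can sum over $L$ to get $\E|\vec X_N(t,x)|^2\les N^{-\frac32-40\dl}\log(2N)$.

By \eqref{var}, $\vec Z_N(t,x)$ has variance $\les N^{\frac12-40\dl}$, also for the merged level $N=K$. Part (ii) now follows from Lemma \ref{LEM:sup} and Markov's inequality.

The same bounds show that the block $(Z_N,\Gamma_N,X_N)$ has norm \eqref{Xi} of size $O(N^{-\dl})$ in every $L^p(\Omega)$, uniformly in the regularization. Part (i) follows from the Borel--Cantelli lemma for $\pi_\Lambda$, and from dominated convergence over the blocks for $\varrho_\eps$.
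\end{proof}

\subsection{Strong terms}

\begin{proof}[Proof of Lemma \ref{LEM:strong}]
Let $V=3\wt v^{\,2}$ and $V^\flat=\min(V,N^2)$. Define
\[
\|F\|_\G=\inf_{F=F_1+F_2}\big(E^{-\frac14}\|F_1\|_{\frac43}+N^{-\frac34}\|F_2\|_2\big).
\]
This norm is monotone in $|F|$ and invariant under spatial translations, and Mikhlin multipliers are bounded on it. By \eqref{interp} and Bernstein's inequality, $\|\wt v\|_4\les E^{\frac14}$ and $\|\partial\wt Y\|_4\les E^{\frac14}N^{\frac34}$. Writing $\partial V=6\wt v\,\partial\wt w+6\wt v\,\partial\wt Y$, we obtain
\begin{equation}\label{Vbd}
\|V\|_2+\|\partial V\|_\G+\|V^{\frac32}\|_\G\les E^{\frac12},\qquad\|\partial V^\flat\|_2\les NE^{\frac12}.
\end{equation}

\smallskip
\emph{Step 1: a unitary approximation.}
Let $\chi$ and $\wt\chi$ be smooth radial multipliers at scale $N$, with values in $[0,1]$. We choose $\chi=1$ on $\{N/2\le|n|\le N\}$, $\wt\chi=1$ on the support of $\chi$, and $\wt\chi$ supported in $\{N/8\le|n|\le4N\}$. On complex functions with spectrum in this last annulus, define
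\[
\mu=\wt\chi\,\om^{-\frac12},\qquad W(t)=\tfrac12\mu V^\flat(t)\mu,\qquad H(t)=\om+W(t).
\]
The operator $W$ is self-adjoint and nonnegative, and it preserves real functions. Its norm on each $L^p_x$ is $O(N)$. In particular, $H^{-1}\om$ is bounded on $L^2_x$.

Given a vector $g$, let $b=b(g)$ solve
\[
\dt b=-iHb+iH^{-1}\om\,\LL Z_N(g),\qquad b(0)=\om Z_N(0)+iH(0)^{-1}\om\,\dt Z_N(0).
\]
Set $A=\Re\om^{-1}\chi b$. The homogeneous flow is unitary, so \eqref{CM} gives
\begin{equation}\label{bL2}
\|b(g)\|_{\infty,2}\les N^{-\al}|g|.
\end{equation}
The source in the equation for $b$ is purely imaginary, so $\dt A=\Im\om^{-1}\chi Hb$. It follows that $\vec A(0)=\vec Z_N(0)$. Differentiating once more, we get
\begin{equation}\label{Seq}
\LL A-\LL Z_N=\Im\om^{-1}\chi(\dt W)b-\Re\om^{-1}\chi(\om W+W\om+W^2)b .
\end{equation}
The residual $\RR=(\LL+V)A-\LL Z_N$ is therefore
\begin{equation}\label{Req}
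\begin{split}
\RR={}&(V-V^\flat)A+\Im\om^{-1}\chi(\dt W)b\\
&-\Re\Big(\tfrac12[\chi\om^{-\frac12},V^\flat]\mu b+\tfrac12[\chi\om^{-\frac32},V^\flat]\om\mu b+\om^{-1}\chi W^2b\Big).
\end{split}
\end{equation}

\smallskip
\emph{Step 2: bounds on the residual.}
Let $\beta=N^{-1}\|b\|_\infty$. Then $\|\vec A\|_\infty\les\beta$, and \eqref{Vbd} and \eqref{Seq} give
\begin{equation}\label{RL2}
\|\LL A-\LL Z_N\|_2+\|\RR\|_2\les E^{\frac12}\beta .
\end{equation}
We claim that also
\begin{equation}\label{RG}
\|J_N\RR\|_\G\les E^{\frac12}\beta .
\end{equation}
We first check that each term in \eqref{Req} has $\G$ norm $\les N^{-1}E^{\frac12}\beta$.
\begin{itemize}
\item For the first term, use $0\le V-V^\flat\le N^{-1}V^{\frac32}$.
\item For the second, use $|\dt V^\flat|\le|\dt V|$.
\item The kernel $k$ of $\chi\om^{-s}$ satisfies $\int|x||k(x)|dx\les N^{-s-1}$. Hence
\[
\|[\chi\om^{-s},V^\flat]F\|_\G\les N^{-s-1}\|\nabla V\|_\G\|F\|_\infty ,
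\]
which handles both commutators.
\item For the last term, H\"older's inequality gives
\[
\|\om^{-1}\chi W^2b\|_{\frac43}\les N^{-2}\|V^\flat\|_{\frac83}^2\,\beta\les N^{-1}E^{\frac34}\beta .
\]
\end{itemize}
This proves \eqref{RG} for $P_{\le64N}\RR$. At higher frequencies, $\RR$ agrees with $((1-P_{\le N})V)A$. The gradient of this product has $\G$ norm $\les\|\nabla V\|_\G\,\beta$. This completes the proof of \eqref{RG}.

\smallskip
\emph{Step 3: the shift.}
Split $[0,T]$ into $\les N^{\frac12}$ intervals $I$ of length at most $N^{-\frac12}$. Let $\mathcal V^\perp$ be the common kernel of the linear functionals
\[
g\longmapsto\int_I\int_{\T^3}\dt\wt w\,\RR(g).
\]
Then $\dim\mathcal V\les N^{\frac12}$. For $g\in\mathcal V^\perp$, only part of one interval contributes to the integral over $[0,t]$. By \eqref{RL2},
\begin{equation}\label{orth}
\sup_{t\le T}\Big|\int_0^t\!\!\int_{\T^3}\dt\wt w\,\RR\Big|\les N^{-\frac14}\|\dt\wt w\|_{\infty,2}\|\RR\|_2\les EN^{-\frac14}\beta .
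\end{equation}

By \eqref{bL2} and Bernstein's inequality, $b(t,x)$ is a linear functional of $g$ of norm $\les N^{\frac32-\al}=N^{\frac54-20\dl}$. The equation for $b$ gives the bound on increments required in Lemma \ref{LEM:sup}. Hence the closed set
\[
\mathcal A=\{g\in\mathcal V^\perp:\ \beta(g)\le N^{\frac14-19\dl}\}
\]
has measure at least $\frac12$ in $\mathcal V^\perp$.

Apply Lemma \ref{LEM:shift} with $m=EN^{\frac12+2\dl}$. Outside an event of probability $e^{-m}$, the vector $h=g^*-g_N$ satisfies
\[
N^{-\al}|h|\les E^{\frac12}N^{-19\dl}.
\]
Set $Y=A(g^*)-Z_N(g_N)$. Then
\[
\LL Y+V(Z_N+Y)=\RR(g^*)+\LL Z_N(h),\qquad\vec Y(0)=\vec Z_N(h)(0).
\]
By \eqref{CM} and \eqref{RL2}, we have $\|\LL Y\|_2\les E^{\frac12}N^{\frac14-19\dl}$. Since $Y$ has spectrum in $\{N/8\le|n|\le4N\}$, \eqref{lin} gives $\|\vec Y\|_{\infty,2}\les E^{\frac12}N^{-\frac34-19\dl}$. Together with the bounds on $\vec A(g^*)$ and $\vec Z_N$ in $L^\infty$, this shows that $Y$ is a strong term.

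By \eqref{RG}, we can write $J_N\RR(g^*)=F_1+F_2$ with
\[
\|F_1\|_{\frac43}\les E^{\frac34}N^{\frac14-19\dl},\qquad\|J_N^{-1}F_2\|_2\les E^{\frac12}N^{-19\dl}.
\]
Take $R^{(1)}=J_N^{-1}F_1$ and $R^{(2)}=J_N^{-1}F_2+\LL Z_N(h)$. The first two bounds in \eqref{Rbd} are then clear. The third follows from \eqref{orth} and the bound on $J_N^{-1}F_2$.
\end{proof}

\subsection{Weak terms}

\begin{proof}[Proof of Lemma \ref{LEM:weak}]
Let $s_N(t)=\E Z_N(t,x)^2$. For a vector $g$, define
\[
F(g)=c_1Z_N(g)+c_2\big(Z_N(g)^2-s_N\big),\qquad y(g)=-\I F(g).
\]
Both functions have spectrum in $\{|n|\le8N\}$.

Let $g$ be standard Gaussian. At a fixed time, $Z_N$ and $\wick{Z_N^2}$ are stationary in $x$. By \eqref{var}, their Fourier coefficients have variances $\les N^{-\frac52-40\dl}$ and $\les N^{-2-40\dl}$, respectively. The kernels of $\pi_{8N}\om^{-1}e^{it\om}$ have $L^2_x$ norm $O(N^{\frac12})$. Minkowski's inequality in time therefore gives
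\[
\|\vec y(t,x)\|_{L^2(\Omega)}\les N^{\frac12}\big(N^{-\frac54-20\dl}\|c_1\|_\infty+N^{-1-20\dl}\|c_2\|_\infty\big)\le aN^{-\frac34-20\dl}\le N^{-19\dl}.
\]
Moreover, $\sum_{|n|\le2N}\jb{n+k}^{-2}\les N$ uniformly in $k$. By \eqref{lin} and \eqref{chyp},
\[
\E\|\vec y\|_{\infty,2}^2\les\E\|\om^{-1}F\|_2^2\les N\big(N^{-\frac52-40\dl}\|c_1\|_2^2+N^{-2-40\dl}\|c_2\|_2^2\big)\le EN^{-1-40\dl}.
\]
By Lemma \ref{LEM:sup} and Markov's inequality, the closed set
\[
\mathcal A=\big\{g:\ \|Z_N(g)\|_\infty\le N^{\frac14},\ \|\vec y(g)\|_\infty\le N^{-18\dl},\ \|\vec y(g)\|_{\infty,2}\le E^{\frac12}N^{-\frac12-18\dl}\big\}
\]
has measure at least $\frac12$.

Apply Lemma \ref{LEM:shift} with $\mathcal V=\{0\}$ and $m=EN^{\frac52+3\dl}a^{-2}$. Take $y=y(g^*)$, and let $h=g^*-g_N$. The residual is
\[
F(g_N)-F(g^*)=-\big(c_1+c_2(Z_N(g_N)+Z_N(g^*))\big)Z_N(h).
\]
By \eqref{chyp} and \eqref{CM}, its $L^2$ norm is
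\[
\les a\|Z_N(h)\|_2\les aN^{-1-\al}\sqrt m\le E^{\frac12}N^{-18\dl}.\qedhere
\]
\end{proof}

\appendix

\section{Counting estimates}\label{SECA}

The first estimate is a form of the basic counting lemma in \cite[Section 4]{Bri2}.

\begin{lemma}\label{LEM:count}
For all $\ell\in\Z^3$, $\lambda\in\R$, $L\ge1$, and all choices of signs,
\[
\sum_{|k|\le L}\big\langle\lambda\pm\jb k\pm\jb{\ell-k}\big\rangle^{-2}\les L^2+L^3\jb\ell^{-1}.
\]
\end{lemma}

\begin{proof}
We may assume $\ell\ne0$. Up to a constant, the sum is bounded by the integral of $\jb{\lambda\pm r\pm r'}^{-2}$ over $\{|k|\le CL\}$, where $r=|k|$ and $r'=|\ell-k|$. In these coordinates, $dk=2\pi|\ell|^{-1}rr'\,dr\,dr'$, and $r'\le|\ell|+CL$. Integrating first in $r'$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:cover}]
We assign to each $w\in\W$ a short list of data, in such a way that two functions with the same list are close.

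Fix $L\le N^{101}$. The function $U=P_L(\om w+i\dt w)$ solves
\[
\dt U=-i\om U+iF,\qquad F=P_L\LL w=P_L(-w^3+f_1+f_2).
\]
We have $\|P_L(w^3)\|_1\les L^{-1}(\|w^3\|_1+\|w^2\nabla w\|_1)\les EL^{-1}$. Splitting $P_Lf_1$ at height $L$, we write it as the sum of a function of $L^1$ norm at most $EL^{-1}$ and a function of $L^2$ norm at most $E^{\frac12}$. Thus
\begin{equation}\label{Fsplit}
F=F_1+F_2,\qquad\|F_1\|_1\les EL^{-1},\qquad\|F_2\|_2\les E^{\frac12}.
\end{equation}
By Bernstein's inequality, we also have the crude bound $\|F\|_{L^{4/3}_TL^2_x}\le N^C$.

Let $\theta=L(L\eps+(L\eps)^{\frac12})$. Consider the space of functions with spectrum in $\{|n|\le2L\}$. Let $m\sim L^3$ be its dimension, and let $k_x$ be its reproducing kernel, so that $\|k_x\|_{L^2}^2=m$. Fix a spatial grid, of mesh comparable to $L^{-1}$, on which every function in this space attains at least half of its supremum norm. Fix also a time grid of mesh $N^{-C'}$, with $C'$ large.

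We construct an approximation $\wt U$. It starts from zero and evolves by $e^{-it\om}$ between grid times. Let $d=U-\wt U$. At each grid time, we repeat the following correction as long as $\|d\|_{L^\infty_x}>\theta$. Choose a grid point $x$ and $\zeta\in\{\pm1,\pm i\}$ with $\Re(\bar\zeta d(x))\ge\theta/4$, and add $\zeta\theta k_x/(4m)$ to $\wt U$. Each correction decreases $\|d\|_{L^2}^2$ by at least
\[
2\cdot\frac{\theta}{4m}\cdot\frac\theta4-\frac{\theta^2}{16m}=\frac{\theta^2}{16m}.
\]
In particular, the loop terminates at each grid time.

Between grid times, $\dt d=-i\om d+iF$. The crude bound on $F$ and the choice of $C'$ then ensure that $\|d(t)\|_{L^\infty_x}\le2\theta$ for all $t$. On these intervals, we also have
\[
\frac d{dt}\|d\|_{L^2}^2\le4\theta\|F_1\|_{L^1_x}+2\|d\|_{L^2}\|F_2\|_{L^2_x}.
\]
Let $J$ be the total number of corrections. Since $\|U(0)\|_{L^2}^2\les E$, it follows from \eqref{Fsplit} that
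\[
\|d\|_{\infty,2}^2+\frac{J\theta^2}{m}\les E+\frac{\theta E}L .
\]
Hence
\[
J\les\frac{EL^3}{\theta^2}+\frac{EL^2}\theta\les\frac E\eps .
\]

Each correction is specified by a grid time, a grid point, and a value of $\zeta$. This leaves at most $N^C$ possibilities. There are $O(\log N)$ values of $L$, so the logarithm of the number of possible lists of corrections is $\les E\eps^{-1}\log^2N$.

For each list that occurs, put one function $\wt w\in\W$ with that list into $\D$. If $w$ and $\wt w$ have the same list, they have the same $\wt U$ for every $L$. Their functions $U$ therefore differ by at most $4\theta$ in $L^\infty$. Applying $\om^{-1}$, we conclude that $e=w-\wt w$ satisfies
\[
\|P_L\vec e\,\|_\infty\les L^{-1}\theta=L\eps+(L\eps)^{\frac12}.\qedhere
\]
\end{proof}

\end{document}
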